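\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\title[Brill--Noether Loci on Abelian Surfaces]{A Short Proof of the Codimension Theorem for Brill--Noether Loci on Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

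\begin{document}

\begin{abstract}
Chien proved by Bridgeland wall-crossing that, on an abelian surface of Picard rank 1, the semistable sheaves of positive slope and Euler characteristic $\chi\leq 0$ that have a section form a nonempty locus of codimension $1-\chi$. We give a short proof that uses only classical stability of sheaves. The codimension bound comes from one inequality for the stable factors of the cokernel of a section, together with the fact that an isotropic subspace of a symplectic vector space has at most half its dimension. We also recover Chien's results on the first Segre invariant.
\end{abstract}

\maketitle

\section{Introduction}
Counting global sections stratifies a moduli space of sheaves on a surface into Brill--Noether loci. One wants to know whether these loci are nonempty, and whether they have the dimension predicted by their determinantal description. These questions have been studied on many surfaces (see \cite{gl} for the plane, \cite{markman}, \cite{leyenson}, \cite{gk} for K3 and other regular surfaces, and \cite{bayerli}, \cite{cny}, \cite{chien} for abelian surfaces).

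This note concerns the first Brill--Noether locus. Throughout, $X$ is a complex abelian surface with $\mathrm{NS}(X)=\ZZ H$, where $H$ is ample and $H^2=2d$.

\begin{defn}
Write $\mathcal{M}_X(\bv)$ for the stack of Gieseker semistable sheaves with Mukai vector $\bv$, and $M_X^s(\bv)$ for the coarse space of stable sheaves. The \emph{Brill--Noether loci}
\[
\mathcal{B}^1_X(\bv)\subset \mathcal{M}_X(\bv)\qquad\text{and}\qquad B^1_X(\bv)\subset M^s_X(\bv)
\]
are defined by the closed condition $H^0(E)\neq 0$.
\end{defn}

We give a new proof of the following theorem of Chien \cite[Theorem 1.2]{chien}.

\begin{theorem}[Theorem \ref{nonemptiness} and Theorem \ref{codimension}]\label{main}
Let $\bv=(r,mH,\chi)$ with $r,m\geq 1$ and $\chi\leq 0$. Then $\mathcal{B}^1_X(\bv)$ contains a $\mu$-stable sheaf, and each of its irreducible components has codimension $1-\chi$ in $\mathcal{M}_X(\bv)$. Likewise, $B^1_X(\bv)$ is nonempty and has pure codimension $1-\chi$ in $M_X^s(\bv)$.
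\end{theorem}

\begin{remark}
Before \cite{chien}, Bayer and Li \cite{bayerli} had treated $m=1$. For arbitrary $m$, the positivity of the codimension is the weak Brill--Noether property, for which see \cite{cny}.
\end{remark}

Chien applies Theorem \ref{main} to the first Segre invariant. For a torsion-free sheaf $E$ with Mukai vector $(r,mH,\chi)$, this is the number $s_1(E)=(m-rk)H^2$, where $k$ is the largest integer such that $E$ has a rank 1 subsheaf with $c_1=kH$. His proof of the application uses wall-crossing again, and we remove this use as well.

\begin{theorem}[{\cite[Theorem 1.7]{chien}}]\label{segre}
Let $\bv=(r,mH,\chi)$ satisfy $r\geq 2$, $\bv^2>0$, and $\bv\neq(r,0,-1)e^{tH}$ for all $t\in\ZZ$. Let $k_{\bv}$ be the largest integer $k<m/r$ with $\chi(\bv e^{-kH})\geq -1$.
\begin{enumerate}
\item A general semistable sheaf with Mukai vector $\bv$ has $s_1=(m-rk_{\bv})H^2$.
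\item For each integer $k$ with $k_{\bv}\leq k<m/r$, some $\mu$-stable sheaf with Mukai vector $\bv$ has $s_1=(m-rk)H^2$.
\end{enumerate}
\end{theorem}

\subsection*{Strategy}
The hard part of Theorem \ref{main} is the upper bound on $\dim\mathcal{B}^1_X(\bv)$. In \cite{chien}, the locus is followed along a ray of Bridgeland stability conditions. The loss at each wall is estimated by a case analysis and an induction on $m$, whose base case is \cite{bayerli}. A Fourier--Mukai transform then leads to a second dimension count, for singular sheaves on the dual surface. To run the induction, Chien also proves the bound for Bridgeland moduli stacks. We neither need nor reprove that auxiliary statement.

Our argument has two steps.
\begin{enumerate}
\item Given $\Oc_X\subset E$, break $E/\Oc_X$ into stable sheaves $G_i$. The semistability of $E$ confines the slopes of the torsion-free $G_i$ to the interval $[\mu(E),2\mu(E)]$. It follows that $\sum\ext^1(G_i,G_i)\leq \bv(E/\Oc_X)^2+2$. In other words, the $G_i$ together have no more moduli than $E/\Oc_X$ would have if it were stable.
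\item Mukai's symplectic form is additive in filtrations. Hence the tangent vectors to a family of filtered sheaves map to an isotropic subspace of
\[
\Ext^1(E,E)\oplus\Ext^1(\Oc_X,\Oc_X)\oplus\bigoplus_i\Ext^1(G_i,G_i).
\]
Halving the dimension of this space gives the required bound.
\end{enumerate}
The groups $\Ext^*(G_i,G_j)$ with $i\neq j$ never appear, and strictly semistable sheaves need no separate treatment.

\begin{remark}
The ingredients have a history. Passing to the cokernel of a space of sections is the standard approach when $c_1$ is minimal, because stability is then preserved; see \cite{markman}, \cite{bayerli}. On regular surfaces, Geiger and Kretschmer \cite{gk} obtain the expected dimension on suitable open sets where this cokernel is simple. Shatova \cite{shatova} uses filtrations with simple factors in the Brill--Noether theory of curves on K3 surfaces.

Bounding a dimension by isotropy goes back at least to Mumford \cite{mumford}. The version in step (2) is modeled on Lusztig's nilpotent varieties \cite{lusztig} and Nakajima's Hecke correspondences \cite{nakajima}. Its closest relative is Crawley-Boevey's dimension bound for modules over a preprojective algebra with composition factors of a given type \cite[Section 6]{cb}, and the quantity $q+1$ below plays the role of his function $p$. What we add is the inequality in step (1), and the observation that it combines with step (2) to give the sharp bound. The proof of nonemptiness in \cite{chien} is already short, and we follow it with small changes.
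\end{remark}

\subsection*{Organization}
Section \ref{prelim} lists the standard facts that we use. Sections \ref{nonempty} and \ref{codim} prove the two halves of Theorem \ref{main}. Section \ref{segresection} deduces Theorem \ref{segre}.

\section{Preliminaries}\label{prelim}

\subsection{Mukai vectors}
The Mukai vector of a sheaf $G$ on $X$ is $\bv(G)=\ch(G)=(r,mH,\chi)$, where $\chi=\chi(G)$. We put
\[
q(G)=\tfrac12\bv(G)^2=dm^2-r\chi,
\]
and $\mu(G)=m/r$ if $r>0$. By Riemann--Roch and Serre duality,
\begin{equation}\label{RR}
\tfrac12\ext^1(G,G)=q(G)+\hom(G,G).
\end{equation}
Bogomolov's inequality \cite[Theorem 3.4.1]{hl} says that $q(G)\geq 0$ when $G$ is torsion-free and $\mu$-semistable. If such a sheaf has positive slope, then $H^2(G)=\Hom(G,\Oc_X)^*=0$.

\subsection{Moduli of sheaves}
Refining the Harder--Narasimhan filtration gives the following two facts \cite[Sections 1.3, 1.5, 1.6]{hl}. A pure one-dimensional sheaf has a filtration whose factors are stable and one-dimensional. A torsion-free sheaf has a filtration whose factors are torsion-free and $\mu$-stable, with nonincreasing slopes. In both cases the factors are simple.

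We also use the basic results on the ambient moduli spaces.

\begin{theorem}\label{moduli}
Let $\bv=(r,mH,\chi)$ with $r\geq 1$ and $\bv^2>0$.
\begin{enumerate}
\item \textup{(\cite[Theorem 3.18]{yoshioka}, \cite[Lemma 3.8]{ky})} The stack $\mathcal{M}_X(\bv)$ has dimension $\bv^2+1$, and its moduli space is irreducible.
\item \textup{(\cite[Proposition 3.5]{ky})} If $r\geq 2$ and $\bv\neq(r,0,-1)e^{tH}$ for all $t\in\ZZ$, then $\mathcal{M}_X(\bv)$ contains a $\mu$-stable vector bundle.
\end{enumerate}
\end{theorem}

The stack in (1) has pure dimension. Indeed, obstructions to deforming $E$ are traceless (see \cite[Section 4.5]{hl}), so each component through $E$ has dimension at least
\[
\ext^1(E,E)-(\ext^2(E,E)-1)-\hom(E,E)=\bv^2+1.
\]

\begin{remark}\label{exist}
If $r,m\geq 1$ and $\chi\leq 0$, then $\bv^2>0$ and $\mathcal{M}_X(\bv)$ contains a $\mu$-stable sheaf. For $r=1$, take a twisted ideal sheaf of points. For $r\geq 2$, part (2) applies, since the last entry of $(r,0,-1)e^{tH}=(r,rtH,rdt^2-1)$ is positive when $t\geq 1$.
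\end{remark}

\subsection{The symplectic form}
Fix an isomorphism $H^2(\Oc_X)\cong\CC$. For any coherent sheaf $G$, Mukai's pairing \cite{mukai84}
\[
\omega_G(\xi,\eta)=\tr(\xi\circ\eta),\qquad \xi,\eta\in\Ext^1(G,G),
\]
is skew-symmetric, and it is nondegenerate by Serre duality. We need its well-known additivity.

\begin{lemma}\label{additive}
Let $S$ be a smooth quasi-projective variety, and let $\mathcal{E}$ be a coherent sheaf on $S\times X$ with a filtration whose factors $\mathcal{G}_0,\dots,\mathcal{G}_n$ are flat over $S$. Let $E$ and $G_i$ be the fibers at $s\in S$, with Kodaira--Spencer maps $\kappa\colon T_sS\to\Ext^1(E,E)$ and $\kappa_i\colon T_sS\to\Ext^1(G_i,G_i)$. Then $\kappa^*\omega_E=\sum_i\kappa_i^*\omega_{G_i}$. Consequently,
\[
\rank(\kappa,\kappa_0,\dots,\kappa_n)\leq \tfrac12\ext^1(E,E)+\tfrac12\sum_{i=0}^n\ext^1(G_i,G_i).
\]
\end{lemma}
\begin{proof}
The Kodaira--Spencer map is given by the component along $\Omega_S$ of the Atiyah class $A(\mathcal{E})$. So, up to a universal nonzero constant, $\kappa^*\omega_E$ is the value at $s$ of the K\"unneth component of $\tr(A(\mathcal{E})^2)$ in $H^0(\Omega_S^2)\otimes H^2(\Oc_X)$ \cite[Sections 10.1, 10.3]{hl}. The same holds for each $\mathcal{G}_i$. The class $\tr(A(\mathcal{E})^2)$ is a fixed multiple of $\ch_2(\mathcal{E})$ in Hodge cohomology, so it is additive. (Explicitly, take a locally free resolution compatible with the filtration, and local connections that preserve the filtration. The Atiyah cocycle is then block triangular, with the Atiyah cocycles of the $\mathcal{G}_i$ on the diagonal.)

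This proves the identity. It says that the image of $(\kappa,\kappa_0,\dots,\kappa_n)$ is isotropic for the symplectic form $(-\omega_E)\oplus\omega_{G_0}\oplus\dots\oplus\omega_{G_n}$, and the inequality follows.
\end{proof}

\section{Proof of Nonemptiness}\label{nonempty}
As in \cite[Section 3]{chien}, we find a section by twisting and then lower $\chi$ by elementary modifications.

\begin{theorem}\label{nonemptiness}
If $\bv=(r,mH,\chi)$ with $r,m\geq 1$ and $\chi\leq 0$, then $\mathcal{B}^1_X(\bv)$ contains a $\mu$-stable sheaf.
\end{theorem}

Let $\hat X=\operatorname{Pic}^0(X)$, with ample generator $\hat H$, and let $\mathcal{P}$ be the Poincar\'e bundle. Theorem \ref{nonemptiness} needs only the case $\chi=0$ of the next lemma. The other cases are for Section \ref{segresection}.

\begin{lemma}\label{twist}
Let $E$ be $\mu$-stable with $\bv(E)=(r,mH,\chi)$, where $r,m\geq 1$ and $\chi\geq -1$. Then $H^0(E\otimes P)\neq 0$ for some $P\in\hat X$.
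\end{lemma}
\begin{proof}
Suppose not. Since $H^2(E\otimes P)$ also vanishes for all $P$, the spaces $H^1(E\otimes P)$ form a vector bundle $W$ on $\hat X$. Grothendieck--Riemann--Roch gives $\ch(W)=(-\chi,m\hat H,-r)$ \cite[Proposition 1.17]{mukai87}. Thus $W$ has rank at most 1, and so $-r=\ch_2(W)=c_1(W)^2/2\geq 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonemptiness}]
For $\chi=0$, combine Remark \ref{exist} with Lemma \ref{twist}. Now suppose that $E\supset\Oc_X$ is $\mu$-stable with Mukai vector $(r,mH,\chi)$. The sheaf $E/\Oc_X$ is nonzero, so it surjects onto a skyscraper sheaf $\Oc_p$. The kernel of $E\to\Oc_p$ contains $\Oc_X$ and has Mukai vector $(r,mH,\chi-1)$. It is $\mu$-stable, being a subsheaf of $E$ of the same rank and slope. Repeating this step reaches every $\chi\leq 0$.
\end{proof}

\section{Proof of Codimension}\label{codim}
In this section, $\bv=(r,mH,\chi)$ with $r,m\geq 1$ and $\chi\leq 0$, and $\mu=m/r$.

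\begin{theorem}\label{codimension}
The loci $\mathcal{B}^1_X(\bv)\subset\mathcal{M}_X(\bv)$ and $B^1_X(\bv)\subset M^s_X(\bv)$ have pure codimension $1-\chi$.
\end{theorem}

\subsection{Bounding the factors of the cokernel}

\begin{proposition}\label{factors}
Let $E$ be a torsion-free $\mu$-semistable sheaf with Mukai vector $\bv$, and let $\Oc_X\subset E$. Then $E/\Oc_X$ has a filtration with simple factors $G_1,\dots,G_n$ such that
\begin{equation}\label{key}
\sum_{i=1}^n\big(q(G_i)+1\big)\leq dm^2-(r-1)\chi+1=q(E)+\chi+1.
\end{equation}
\end{proposition}
\begin{proof}
Let $L\subset E$ be the saturation of $\Oc_X$, and write $c_1(L)=kH$. We filter the torsion sheaf $L/\Oc_X$ and the torsion-free sheaf $E/L$ in turn.

The sheaf $L/\Oc_X$ is zero or pure of dimension one, because $\Hom(\Oc_p,L)=\Ext^1(\Oc_p,\Oc_X)=0$ for all $p\in X$. Its stable factors have first Chern classes $k_jH$, with $k_j\geq 1$ and $\sum k_j=k$. Their contribution to the left side of \eqref{key} is
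\begin{equation}\label{torsion}
\sum_j(dk_j^2+1)\leq dk^2+\min(k,1).
\end{equation}
If $r=1$, then $L=E$ and $k=m$, and we are done.

Let $r\geq 2$. Filter $E/L$ by $\mu$-stable sheaves $Q_i$, with Mukai vectors $(r_i,m_iH,\chi_i)$ and nonincreasing slopes $\mu_i$. The last factor is a quotient of $E$, so $\mu_i\geq\mu$ for all $i$. In particular, $m_i\geq 1$. All the terms on the left of
\[
k+\sum_i r_i(\mu_i-\mu)=m-(r-1)\mu=\mu
\]
are nonnegative. Hence $k\leq\mu$ and $\mu_i\leq 2\mu$.

Choose a factor $Q_i$ of largest rank. Call its rank $\rho$ and its first Chern class $aH$, and let $b$ be the sum of the other $m_i$. Then $m=a+b+k$, and there are at most $b+1$ factors $Q_i$. Since $\rho\mu\leq a$, we have
\[
\rho k\leq a\qquad\text{and}\qquad \rho\mu_i\leq 2a.
\]
Bogomolov's inequality gives $q(Q_i)\geq 0$. Applied to $L$, it gives $-\sum\chi_i=\chi(L)-\chi\leq dk^2-\chi$. Therefore
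\begin{align*}
\sum_i q(Q_i)\leq\sum_i\frac{\rho}{r_i}\,q(Q_i)
&=d\sum_i\rho\mu_im_i-\rho\sum_i\chi_i\\
&\leq d(a^2+2ab)+\rho(dk^2-\chi)\\
&\leq d(a^2+2ab+ak)-(r-1)\chi,
\end{align*}
where the last step uses $\rho\leq r-1$ and $\chi\leq 0$. Now add the number of the $Q_i$ and the bound \eqref{torsion}. The left side of \eqref{key} is at most
\[
d(a^2+2ab+ak+k^2)+b+k-(r-1)\chi+1.
\]
Finally, $b\leq db^2$ and $k\leq dak$, so this is at most $d(a+b+k)^2-(r-1)\chi+1$.
\end{proof}

\subsection{Completing the argument}

\begin{proof}[Proof of Theorem \ref{codimension}]
The stable locus of $\mathcal{M}_X(\bv)$ is open and is a $\mathbb{G}_m$-gerbe over $M^s_X(\bv)$, so it suffices to treat the stack. Take the usual presentation $\mathcal{M}_X(\bv)=[R/\Gamma]$ \cite[Section 4.3]{hl}. Here $\Gamma=\mathrm{GL}(V)$, and $R$ is the open subset of a Quot scheme that parametrizes semistable quotients $V\otimes\Oc_X(-NH)\to E$ inducing $V\cong H^0(E(NH))$, with $N\gg0$. At each point of $R$, the Kodaira--Spencer map is the last arrow of an exact sequence
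\begin{equation}\label{quot}
0\to\End(E)\to\End(V)\to T_{[E]}R\to\Ext^1(E,E).
\end{equation}
Let $Z$ be an irreducible component of $\{H^0(E)\neq 0\}\subset R$, with its reduced structure.

Since $H^2(E)=0$ throughout $R$, the cohomology of $E$ is computed locally on $R$ by a map of vector bundles $A^0\to A^1$ with $\rank A^1-\rank A^0=-\chi$. Each component of the locus where such a map fails to be injective has codimension at most $1-\chi$ \cite{en}. As $R$ has pure dimension $\bv^2+1+\dim\Gamma$, it remains to prove that
\begin{equation}\label{goal}
\dim Z-\dim\Gamma\leq\bv^2+\chi.
\end{equation}

We first put the filtrations of Proposition \ref{factors} into a family. Filtrations of the sheaves in $Z$ are parametrized by countably many relative flag schemes, each projective over $Z$ \cite[Section 2.A.1]{hl}. In each of them, consider the constructible set where the first step $G_0$ is isomorphic to $\Oc_X$, and the other factors $G_1,\dots,G_n$ are simple and satisfy \eqref{key}. By Proposition \ref{factors}, the images of these sets cover $Z(\CC)$. Since $\CC$ is uncountable, one of the sets dominates $Z$. By generic smoothness, it contains a smooth locally closed subvariety $S$ with a point $s$ at which the differential of $S\to R$ has rank $\dim Z$. Let $E,G_0,\dots,G_n$ be the sheaves at $s$.

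Now tensor the universal filtered sheaf on $S\times X$ with $\mathcal{P}$. This gives a filtered family over $S\times\hat X$. Let $\kappa,\kappa_0,\dots,\kappa_n$ be its Kodaira--Spencer maps at $(s,0)$. By \eqref{quot},
\[
\rank(\kappa|_{T_sS})\geq\dim Z-\dim\Gamma+\hom(E,E).
\]
The first step of the filtration is a family of line bundles, classified by the projection $S\times\hat X\to\hat X$. So $\kappa_0$ has rank 2 and kernel $T_sS$. Using Lemma \ref{additive}, then \eqref{RR}, then \eqref{key}, we get
\begin{align*}
\dim Z-\dim\Gamma+\hom(E,E)+2
&\leq\rank(\kappa,\kappa_0)\\
&\leq\tfrac12\ext^1(E,E)+\tfrac12\ext^1(\Oc_X,\Oc_X)+\tfrac12\sum_{i=1}^n\ext^1(G_i,G_i)\\
&=q(E)+\hom(E,E)+1+\sum_{i=1}^n\big(q(G_i)+1\big)\\
&\leq 2q(E)+\chi+\hom(E,E)+2.
\end{align*}
Since $2q(E)=\bv^2$, this is \eqref{goal}.
\end{proof}

\section{The Segre Invariant}\label{segresection}
We follow the outline of \cite[Section 5]{chien}, with Lemma \ref{twist} in place of wall-crossing.

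\begin{proof}[Proof of Theorem \ref{segre}]
Note that $\chi(\bv e^{-kH})=rdk^2-2dmk+\chi$ is strictly decreasing in $k$ for $k<m/r$.

(1) By Theorem \ref{moduli}, a general $E$ is a $\mu$-stable vector bundle. So every rank 1 subsheaf of $E$ lies in an invertible subsheaf with the same first Chern class $kH$, and $k<m/r$. An invertible subsheaf of class $kH$ exists exactly when $E(-kH)\otimes P$ has a section for some $P\in\hat X$. For $k=k_{\bv}$, this holds by Lemma \ref{twist}. For each of the finitely many $k$ with $k_{\bv}<k<m/r$, Theorem \ref{codimension} shows that $B^1_X(\bv e^{-kH})$ has codimension at least 3. Its translates under the surface $\hat X$ therefore miss $E(-kH)$ when $E$ is general.

(2) By (1), we may assume $k>k_{\bv}$. Twisting by $\Oc_X(-kH)$ does not change $s_1$, so we may also assume $k=0$. Then $m\geq 1$ and $\chi\leq -2$. By Remark \ref{exist}, part (1) applies to $\bv'=(r,mH,-1)$, and $k_{\bv'}=0$. After a twist by a point of $\hat X$, we obtain a $\mu$-stable sheaf $E'\supset\Oc_X$ with Mukai vector $\bv'$ and with no rank 1 subsheaf of positive slope. The elementary modifications in the proof of Theorem \ref{nonemptiness} give a $\mu$-stable sheaf $E$ with Mukai vector $\bv$ and $\Oc_X\subset E\subset E'$. These two inclusions show that $s_1(E)=mH^2$.
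\end{proof}

\end{document}
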